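\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,theorem,enumerate}

\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\II}{I\!I}
\newcommand{\SL}{\operatorname{SL}_2(\Z)}
\newcommand{\Or}{\operatorname{O}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\q}{\operatorname{q}}
\newcommand{\eop}{\hspace*{\fill} $\Box$}

\theoremstyle{break}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}

\begin{document}

\begin{center}
{\Large\bf The eleven reflective automorphic products\\[1mm] of singular weight}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
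\end{center}

\vspace*{8mm}
\noindent
We give a short proof of the classification of reflective automorphic
products of singular weight due to Driscoll-Spittler, Scheithauer and
Wilhelm. The Weyl vector of such a product singles out a cusp whose root
system belongs to a Lie algebra of dimension at most $48$. The valence
formula then leaves $14$ root systems, four of which are excluded at once.
The other ten and the unimodular case are the $11$ products. We also prove
their existence and uniqueness. The argument needs neither obstruction
theory nor a computer, and it does not assume regularity.

\vspace*{8mm}
\begin{tabular}{ll}
1 & Introduction \\
2 & Modular forms for the Weil representation \\
3 & The Weyl vector \\
4 & Reflective forms of singular weight
\end{tabular}
\vspace*{8mm}

\section{Introduction}

Borcherds' singular theta correspondence \cite{B98} turns a modular form $F$
for the Weil representation of an even lattice $L$ of signature $(n,2)$ into
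an automorphic product $\psi_F$. If $\psi_F$ is holomorphic and not constant,
its weight is at least the singular weight $(n-2)/2$. The reflective products
of this weight are the denominator functions of the fake monster algebra and
its relatives. Driscoll-Spittler, Scheithauer and Wilhelm classified them on
regular lattices splitting two hyperbolic planes (\cite{DSW}, Theorem 5.15).
We reprove their result in the following form (see Theorem \ref{main}).

\medskip

{\em Let $L$ be an even lattice of signature $(n,2)$, $n>2$ and even, which
splits $\II_{1,1}\oplus\II_{1,1}$. A reflective automorphic product of
singular weight exists on $L$ if and only if $L$ appears in the table below.
The product is unique up to $\Or(L)^+$, has simple zeros and determines the
class in $\text{Co}_0$ with the given cycle shape.}
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|c|c|l|l}
L & h & m & \text{cycle shape} & R \\ \hline
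\II_{26,2} & 1 & 1 & 1^{24} & \{\} \\
\II_{18,2}(2_{\II}^{+10}) & 1 & 2 & 1^82^8 & A_{1,2}^{16} \\
\II_{14,2}(3^{-8}) & 1 & 3 & 1^63^6 & A_{2,3}^6 \\
\II_{12,2}(2_2^{+2}4_{\II}^{+6}) & 1 & 4 & 1^42^24^4 & A_{1,2}A_{3,4}^3 \\
\II_{10,2}(5^{+6}) & 1 & 5 & 1^45^4 & A_{4,5}^2 \\
\II_{10,2}(2_{\II}^{+6}3^{-6}) & 1 & 6 & 1^22^23^26^2 & A_{1,2}B_{2,3}A_{5,6} \\
\II_{8,2}(7^{-5}) & 1 & 7 & 1^37^3 & A_{6,7} \\
\II_{8,2}(2_7^{+1}4_7^{+1}8_{\II}^{+4}) & 1 & 8 & 1^22^14^18^2 & A_{1,2}D_{5,8} \\
\II_{14,2}(2_{\II}^{-10}4_{\II}^{-2}) & 2 & 2 & 2^{12} & A_{1,4}^{12} \\
\II_{8,2}(2_{\II}^{+4}4_{\II}^{-2}3^{+5}) & 2 & 6 & 2^36^3 & A_{2,6}D_{4,12} \\
\II_{6,2}(2_{\II}^{-2}4_{\II}^{-2}5^{+4}) & 2 & 10 & 2^210^2 & C_{4,10}
\end{array}
\]
The invariants $h$, $m$ and $R$ are defined in Section \ref{weyl}.

The proof in \cite{DSW} bounds the level, lists $474$ lattices and removes
$463$ of them by computer, using Eisenstein series and cusp forms. Uniqueness
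requires further cusp forms. Sun, Wang and Williams \cite{SWW23,SWW26} take a
different route. They attach to a $1$-dimensional cusp a Lie algebra which
satisfies Schellekens' equation \cite{ANS}, and they eliminate $152$ of its
$221$ solutions. In \cite{SWW26} this is extended to $1372$ candidates and
gives all holomorphic products of singular weight on lattices splitting two
hyperbolic planes. In particular it is already known that regularity can be
dropped. Our contribution is the proof.

The main idea is that one well-chosen cusp suffices. The Weyl vector $\rho$
of $\psi_F$ is isotropic. Therefore the Chinese remainder theorem produces a
cusp whose height with respect to $\rho$ has the least possible positive
value $1/h$. Its Lie algebra has dimension $24+24/h$. The same vector $\rho$
gives a linear combination $G$ of the components of $F$ with small poles, so
that the valence formula bounds the rank. Comparing dimension and rank gives
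the table. The function $G$ turns out to be the inverse of the eta product of
the cycle shape, and this determines the discriminant of $L$. The same pole
estimate shows that the difference of two solutions is an oldform, which
leads to uniqueness.

Several ingredients have earlier sources. The use of the valence formula goes
back to \cite{S17}, \cite{D} and \cite{DSW}, Section 3. The description of
the simple roots by an isotropic Weyl vector follows Borcherds \cite{B90} and
is given in the present setting in \cite{SWW26}, where $\rho$ is also related
to the level and the regularity of $L$. For the root system of a cusp see
\cite{DSW} and \cite{SWW23}. Eta quotients at a non-vanishing cusp and the
decomposition into sectors are used in \cite{WW22}. Looking for a cusp of
small height is in the spirit of Borcherds' construction of the Leech lattice
\cite{B85}. Nine of the products were first constructed in \cite{B98},
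\cite{S04}, \cite{S09} and \cite{S15}, and for the last two see \cite{DSW}
and \cite{SWW23}. We prove existence in all cases, using Scheithauer's lifts
for $h=1$ and a single theta series construction for $h=2$. No result of
\cite{DSW}, \cite{SWW23} or \cite{SWW26} enters the proof.

The sections are arranged as follows. Section \ref{weil} contains the pole
estimate. In Section \ref{weyl} we construct $G$ and the cusp. In Section
\ref{class} we derive the list and prove existence and uniqueness.

\section{Modular forms for the Weil representation} \label{weil}

We fix the notation and estimate the poles of certain linear combinations of
the components of a reflective modular form.

\medskip

Let $L$ be an even lattice of signature $(l+2,2)$ with $l>0$ even, $D=L'/L$
its discriminant form, $\q(\ga)=\ga^2/2 \bmod 1$ the norm and $D_{(p)}$ the
$p$-part of $D$. We write $e(x)=e^{2\pi ix}$ and $q=e(\tau)$. The Weil
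representation of $\SL$ on $\C[D]$ is given by
\[
\rho_D(T)e^\ga=e(-\q(\ga))e^\ga, \qquad
\rho_D(S)e^\ga=\frac{e(l/8)}{\sqrt{|D|}}\sum_{\bt\in D}e((\ga,\bt))e^\bt .
\]
We regard elements of $\C[D]$ as functions on $D$ and denote the
characteristic function of a subset $Y$ by $1_Y$. Modular forms may have
poles at the cusps. Orders are always measured in powers of $q$.

Let $F=\sum F_\ga e^\ga$ be a modular form of weight $-l/2$ for $\rho_D$. We
call $\ga$ {\em singular} if $F_\ga$ has a pole. We say that $F$ has {\em
reflective poles} if for each singular $\ga$ there is a positive integer $d$
such that $d\ga=0$ and the polar part of $F_\ga$ is a multiple of $q^{-1/d}$.
As in \cite{DSW}, $F$ and $\psi_F$ are {\em reflective} if moreover $0$ is
singular and all these multiples are $1$. The product $\psi_F$ has singular
weight if and only if $F_0$ has constant term $l$.

Let $w\in D$ be isotropic of order $m$. For $x,y\in\Z/m\Z$ the {\em sector}
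$W_{x,y}$ consists of the $v\in\C[D]$ which are supported on
$(\ga,w)=-y/m$ and satisfy $v_{\ga+w}=e(x/m)v_\ga$. The sectors form an
orthogonal decomposition of $\C[D]$. Checking on $S$ and $T$ we find
\begin{equation} \label{sectors}
\rho_D(A)W_{x,y}=W_{A(x,y)} \qquad \text{for all } A\in\SL .
\end{equation}

Let $h$ be a positive integer all of whose prime factors divide $m$. Let
$h_p$ be its $p$-part and $N=hm$. We call $w$ {\em admissible} for $F$ if
each singular $\ga$, with pole $q^{-1/d}$, satisfies $(\ga,w)=-t/m \bmod 1$
for an integer $t$ with $N|dt$. This is automatic for $w\in hD$ because
$d\ga=0$. Define
\[
\kappa(c)=\prod_{\nu_p(c)<\nu_p(m)}p^{\nu_p(c)-\nu_p(N)}, \qquad
B(h,m)=24\prod_{p^\nu\| m}\frac{1+\big(1+(\nu-1)(1-1/p)\big)/h_p}{p^\nu+p^{\nu-1}} .
\]

\begin{prp} \label{valence}
Suppose $F$ has reflective poles, $w$ is admissible and $v\in W_{-1,0}$. Let
$G=(F,v)=\sum F_\ga\overline{v_\ga}$. If $A\in\SL$ has lower left entry $c$,
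then $G|A$ has pole order at most $\kappa(c)$. If $G\neq0$, then
$l\le B(h,m)$.
\end{prp}
{\em Proof:} By (\ref{sectors}) the function $G|A=(F,\rho_D(A^{-1})v)$
involves only components with $(\ga,w)=-c/m$. If such a $\ga$ is singular,
then $N|dt$ for some $t=c\bmod m$. For $\nu_p(c)<\nu_p(m)$ this gives
$\nu_p(d)\ge\nu_p(N)-\nu_p(c)$. Hence $1/d\le\kappa(c)$.

Let $G\ne0$. The product of the $G|A$ over the cosets of a sufficiently small
principal congruence subgroup is a modular form for $\SL$. By the valence
formula the mean pole order of its factors is at least $l/24$. The bottom
rows of the $A$ are equidistributed in $\mathbb P^1(\Z/m\Z)$. Of the
$p^\nu+p^{\nu-1}$ points of $\mathbb P^1(\Z/p^\nu\Z)$ exactly $p^\nu$ have
$\nu_p(c)=0$, exactly $p^{\nu-j}(1-1/p)$ have $\nu_p(c)=j$ for $0<j<\nu$, and
one has $c=0$. So the mean of $\kappa$ is $B(h,m)/24$. \eop

\medskip

Let $\eta_d(\tau)=\eta(d\tau)$. If $A$ has lower left entry $c$, the order of
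$(\prod\eta_d^{r_d})|A$ and the absolute value of its leading coefficient are
\begin{equation} \label{eta}
\frac1{24}\sum_d r_d\frac{(c,d)^2}{d} \qquad \text{and} \qquad
\prod_d\Big(\frac{d}{(c,d)}\Big)^{-r_d/2} .
\end{equation}
For a cycle shape $\prod d^{\,b_d}$ in the table put
$\eta_g=\prod\eta_d^{b_d}$. This function has weight $l/2$ and no zeros on
the upper halfplane. By (\ref{eta}) the order of $\eta_g|A$ is exactly
$\kappa(c)$. A holomorphic modular form of weight $0$ is constant. Hence, for
the values of $l$, $h$ and $m$ in a row of the table, every $G$ as in
Proposition \ref{valence} satisfies
\begin{equation} \label{const}
G=a/\eta_g \qquad \text{where $a$ is the coefficient of $q^{-1}$ in $G$.}
\end{equation}

\section{The Weyl vector} \label{weyl}

We recall the product expansion of $\psi_F$. Then we determine the roots of
least height and construct a cusp with a small root system.

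\medskip

Let $L=M\oplus\II_{1,1}$ where $M$ splits $\II_{1,1}$, and let $\psi_F$ be a
reflective automorphic product of singular weight on $L$. For $\al\in M'$ let
$\mult(\al)$ be the coefficient of $q^{-\al^2/2}$ in $F_{\al+M}$. We call
$\al$ a {\em root} if $\al^2>0$ and $\mult(\al)\ne0$. Then $\mult(\al)=1$,
$\al^2=2/d$ and $\al^\vee=d\al\in M$, so that the reflection $\sigma_\al$
preserves $M$. Each singular class contains a root because $M$ splits
$\II_{1,1}$.

Choose one of the two cones of vectors of negative norm in $M\otimes\R$ and a
chamber ${\cal C}$ cut out of it by the hyperplanes $\al^\perp$ of the roots.
Write $\al>0$ if $(\al,{\cal C})<0$. The positive roots orthogonal to the
walls of ${\cal C}$ are the {\em simple roots}. We use the following three
facts.

\begin{enumerate}[(P1)]
\item (\cite{B98}, Theorem 13.3) The zeros of $\psi_F$ are orthogonal to the
vectors of norm $2/d$ in the singular classes of $L'/L$, each such vector
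contributing $1$ up to sign. There is a vector $\rho\in M\otimes\R$ such that,
with $\zeta^\al=e(-(\al,Z))$ and up to a constant,
\[ \psi_F(Z)=\zeta^\rho\prod_{\al\in M',\,\al>0}(1-\zeta^\al)^{\mult(\al)} . \]
\item (\cite{WW23}, Theorem 1.2 and Section 2) The Fourier expansion of
$\psi_F$ is supported on isotropic vectors in the closed cone. The zeros of
$\psi_F$ are simple, and $\psi_F\circ\sigma_\al=-\psi_F$ for each root $\al$.
(The second sentence follows from the first, since a non-zero solution of the
wave equation cannot vanish to second order on $\al^\perp$.)
\item (\cite{B98}, Theorems 10.4 and 10.5, \cite{G18}, Proposition 2.6) Let
$M=K\oplus\II_{1,1}$, let $z\in\II_{1,1}$ be a primitive isotropic vector in
the closure of ${\cal C}$, let $R$ be the set of roots in $K'$ and
$C=-(\rho,z)$. Then
\[ C=\frac{l+|R|}{24}-1 \qquad\text{and}\qquad
\sum_{\al\in R}(\al,x)^2=2Cx^2 \quad\text{for all } x\in K . \]
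\end{enumerate}

By (P2) the vector $\rho$ is isotropic and lies in the closed cone, and the
only roots proportional to a root $\al$ are $\pm\al$. Let $\al$ be simple.
Then $\sigma_\al$ permutes the remaining factors of the product up to their
exponents. Comparing the product expansions of the two sides of
$\psi_F\circ\sigma_\al=-\psi_F$ we see that $\sigma_\al$ preserves $\mult$
and that $\sigma_\al(\rho)=\rho+\al$, i.e.\
\[ (\rho,\al^\vee)=-1 . \]
So the roots are permuted by their reflections. As for every such root
system, each root is conjugate to a simple root, and for a positive root
$\al$ the coroot $\al^\vee$ is a sum of simple coroots. In particular
$(\rho,\al^\vee)$ is a negative integer. The coroots include the vectors of
norm $2$ in $M$, and these span $M\otimes\Q$. It follows that
$(\rho,M)=h^{-1}\Z$ for a positive integer $h$.

The vector $w=h\rho$ is primitive in $M'$. Let $m$ be its order in $D=M'/M$
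and $N=hm$. The {\em height} $\hgt(\al)=-m(\al,w)$ of $\al\in M'$ is an
integer. A simple root of norm $2/d$ has height $N/d$. Therefore $d|N$ for
all roots. Define
\[
X=\{\ga\in D\,|\,(\ga,w)=-1/m\}, \qquad G=\sum_{j\bmod m}e(j/m)F_{jw}=q^{-1}+\ldots
\]

\begin{prp} \label{lowest}
\begin{enumerate}[i)]
\item Each coset of $\la w\ra$ in $X$ contains a singular class with pole
$q^{-1/N}$. In particular $N\q(\ga)=1\bmod h$ for all $\ga\in X$.
\item $G|S=e(l/8)\,m^{-1}\sqrt{|D|}\;q^{-1/N}+\ldots$
\item Each prime factor of $h$ divides $m$, and $w$ is admissible for $F$.
\end{enumerate}
\end{prp}
{\em Proof:} The factors in (P1) have non-negative height, and those of
height $0$ belong to the multiples of $w$. Put
$\varphi(x)=\prod_{k>0}(1-x^k)^{\mult(kw)}$. The part of height $1$ of
$\zeta^{-\rho}\psi_F$ is
\[ -\varphi(\zeta^w)\sum_{\hgt(\al)=1}\mult(\al)\zeta^\al . \]
By (P2) it is supported on vectors with $(\rho+\al)^2=0$, i.e.\ $\al^2=2/N$.
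Each line $\al+\Z w$ of height $1$ contains at most one such vector $\al_0$.
So either $\mult$ vanishes on the line, or $\al_0$ is a root and
$\sum_k\mult(\al_0+kw)x^k=1/\varphi(x)$. Since $(w,M)=\Z$, every $\ga\in X$
has a representative of height $1$. We obtain
\[ \sum_{j\bmod m}F_{\ga+jw}=\delta(\ga)\,\frac{q^{-1/N}}{\varphi(q^{1/m})}
\qquad\text{with } \delta(\ga)\in\{0,1\} . \]
For $\bt\in D$ orthogonal to $w$ let $G_\bt=\sum_je(j/m)F_{\bt+jw}$. Then
\[ G_\bt|S=\frac{m\,e(l/8)}{\sqrt{|D|}}\;\frac{q^{-1/N}}{\varphi(q^{1/m})}
\sum_{\ga\in X/\la w\ra}\delta(\ga)e((\bt,\ga)) . \]
Hence all $G_\bt$ are multiples of $G_0=G\ne0$. For $\bt\notin\la w\ra$ the
function $G_\bt$ has no term $q^{-1}$ and therefore vanishes. By Fourier
inversion $\delta$ is constant, so that $\delta=1$. This proves i), and ii)
follows because $X/\la w\ra$ has $|D|/m^2$ elements.

Suppose a prime $p$ divides $h$ but not $m$. Choose $k=1\bmod m$ with $p|k$.
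Then i) applied to $\ga$ and $k\ga$ gives $k^2=1\bmod h$, which is absurd.
Finally a root $\al$ of norm $2/d$ satisfies
$d\hgt(\al)/N=-(\rho,\al^\vee)\in\Z$. \eop

\medskip

If $m=1$, then $X=D$, and i) shows that $N=1$ and $D=0$. Taking $z=w$ in (P3)
we get $C=0$, $R=\{\}$ and $l=24$. Thus $L=\II_{26,2}$ and $F=1/\Delta$. This
form is reflective and has constant term $24$. From now on we assume $m>1$.

\begin{prp} \label{cusp}
The vector $z$ in (P3) can be chosen such that $C=1/h$.
\end{prp}
{\em Proof:} Write $M=K_0\oplus\la e_1,e_2\ra$ with isotropic $e_i$ and
$(e_1,e_2)=-1$. Then $M$ is generated by $e_1$ and the vectors
$v+e_2+(v^2/2)e_1$ with $v\in K_0$. These are isotropic and have inner
product $-1$ with some vector of $M$. For each prime $p$ one of them has
inner product prime to $p$ with $w$. By the Chinese remainder theorem there
is $y\in M$ such that
\[ y^2/2=0\bmod|D|, \qquad (y,w)=-1\bmod|D|, \qquad
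(y,M)\text{ is prime to }|D| . \]
Adding an element of $|D|M$ we achieve $(y,w)=-1$. Put
\[ z=y+(y^2/2)w\in M . \]
Then $z^2=0$ and $(z,w)=-1$, so that $z$ is primitive and lies in the closed
cone. The positive generator of $(z,M)$ divides $|D|$ and is prime to $|D|$.
Hence $(z,M)=\Z$ and $z$ lies in a summand $\II_{1,1}$ of $M$.

Suppose $(z,\al)>0$ for a simple root $\al$. Then
$(\sigma_\al z,w)=h(z,\al)-1\ge0$. Both vectors are in the closed cone and
primitive in $M'$, so they are equal. This contradicts $m>1$. Hence $z$ is in
the closure of ${\cal C}$. \eop

\medskip

We fix such a $z$. By (P3) the set $R$ spans $K\otimes\R$. So it is the root
system of a semisimple Lie algebra $\g$ of rank $l$, and
\begin{equation} \label{dim}
\dim(\g)=24+24/h .
\end{equation}
We write $Y_{j,k}$ for a component of type $Y_j$ whose long roots have norm
$2/k$. On its span $\sum(\al,x)^2=2h^\vee x^2/k$ where $h^\vee$ is the dual
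Coxeter number. Hence $k=hh^\vee$. Let $r\in\{1,2,3\}$ be the ratio of the
norms of the long and the short roots. A short root has $d=rk$, and $d|N$
yields
\begin{equation} \label{div}
rh^\vee\,|\,m .
\end{equation}
The roots orthogonal to $z$ form the affine root system $R+\Z z$. The simple
roots among them are a base of it, so they form the extended Dynkin diagram
of $R$.

\section{Reflective forms of singular weight} \label{class}

We show that only the lattices in the table can occur, construct a product on
each of them and prove that there is no other.

\subsection*{Necessary conditions}

We compare the dimension of $\g$ with the bound for its rank.

\begin{prp} \label{list}
The invariants $h$, $m$ and $R$ are those of a row of the table. Furthermore
$G=1/\eta_g$ and $|D|=m^2\prod d^{\,b_d}$.
\end{prp}
{\em Proof:} Since $l$ is even, so is $\dim(\g)$, and (\ref{dim}) gives
$h\in\{1,2,3,4,6,12\}$. The simple Lie algebras of dimension at most $48$ are
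\[
\begin{array}{c|cccccccccccccc}
 & A_1&A_2&A_3&A_4&A_5&A_6&B_2&B_3&B_4&C_3&C_4&D_4&D_5&G_2\\ \hline
\dim & 3&8&15&24&35&48&10&21&36&21&36&28&45&14\\
rh^\vee & 2&3&4&5&6&7&6&10&14&8&10&6&8&12
\end{array}
\]
The dimension is at most $9$ times the rank. Hence $l\ge4$, and $l\ge6$ if
$h=1$. On the other hand $l\le B(h,m)$ by Proposition \ref{valence}. The
local factors of $B(h,m)/24$ which are at least $1/6$ are
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cccccccc|ccc|c|cc}
h_p & \multicolumn{8}{c|}{1} & \multicolumn{3}{c|}{2} & 3 & \multicolumn{2}{c}{4}\\
p^\nu & 2&3&4&5&7&8&9&11 & 2&4&8 & 3 & 2&4\\ \hline
 & \frac23&\frac12&\frac5{12}&\frac13&\frac14&\frac14&\frac29&\frac16
 & \frac12&\frac7{24}&\frac16 & \frac13 & \frac5{12}&\frac{11}{48}
\end{array}
\]
This leaves the following pairs $(h,m)$. For each we list all $\g$ of even
rank at most $B=B(h,m)$ which satisfy (\ref{dim}) and (\ref{div}).
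\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|c|c|lcc|c|c|l}
h&m&B&\g&\quad&h&m&B&\g\\ \cline{1-4}\cline{6-9}
1&2&16&A_1^{16} && 2&6&6&A_2D_4\\
1&3&12&A_2^6 && 2&8&4&-\\
1&4&10&A_1A_3^3 && 2&10&4&C_4\\
1&5&8&A_4^2 && 3&3&8&A_2^4\\
1&6&8&A_1B_2A_5,\ B_2^2D_4 && 3&6&16/3&-\\
1&7&6&A_6 && 4&2&10&A_1^{10}\\
1&8&6&A_1D_5 && 4&4&11/2&-\\
2&2&12&A_1^{12} && 4&6&5&-\\
2&4&7&- && 6&6&4&D_4
\end{array}
\]
For example, let $(h,m)=(1,6)$. The components $A_1$, $A_2$ and $B_2$ have
dimension at most $5$ times their rank, so that $A_5$ or $D_4$ occurs. The
complement has dimension $13$ and rank at most $3$, or dimension $20$ and
rank at most $4$. The other entries are easier.

In the three cases with $h>2$ there are pairwise orthogonal simple roots
$\al_1,\al_2,\al_3$ of norm $2/N$. The class $\ga$ of $\al_1+\al_2-\al_3$
lies in $X$ and has $N\q(\ga)=3$. This contradicts Proposition
\ref{lowest}\,i).

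In the other cases $G=1/\eta_g$ by (\ref{const}). Proposition
\ref{lowest}\,ii) and (\ref{eta}) give the formula for $|D|$. Finally $K$ is
contained in the dual $P$ of the lattice generated by $R$. For
$B_{2,3}^2D_{4,6}$ the lattice $P=\Z(3)^4\oplus D_4(3)$ has determinant
$2^23^8$, which does not divide $|D|=6^6$. \eop

\begin{prp} \label{lattice}
The pair $(K,R)$ is determined up to isomorphism by $(h,m)$, and $L$ is the
lattice given in the table.
\end{prp}
{\em Proof:} The formula for $|D|$ gives the index of $K$ in $P$.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|l|ccc|l|c}
(h,m)&P&\text{index}&\quad&(h,m)&P&\text{index}\\ \cline{1-3}\cline{5-7}
(1,2)&\Z^{16}&32 && (1,7)&A_6'(7)&1\\
(1,3)&A_2^6&3 && (1,8)&\Z\oplus D_5'(8)&2\\
(1,4)&\Z\oplus A_3'(4)^3&2 && (2,2)&\Z(2)^{12}&2\\
(1,5)&A_4'(5)^2&1 && (2,6)&A_2(2)\oplus D_4(6)&1\\
(1,6)&\Z\oplus\Z(3)^2\oplus A_5'(6)&2 && (2,10)&D_4(10)&1
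\end{array}
\]
The lattice $K$ is even and contains the coroots. It has no vector of norm
$2$, because such a vector would be in $R$. For $(1,4)$, $(1,6)$ and $(1,8)$
the lattice $P$ is odd and $K$ is its even sublattice. For $(2,2)$ we get
$K=D_{12}(2)$. For $(1,3)$ the lattice $K$ is the kernel of a linear form on
$P/\Z R^\vee=(\Z/3\Z)^6$ which is non-zero on each summand. Up to signs this
is the sum of the coordinates. For $(1,2)$ the quotient $K/2\Z^{16}$ is an
even code of dimension $11$ without words of weight $2$. The columns of a
parity check matrix are then the $16$ points of an affine space, so this is
the extended Hamming code. The genus symbols are read off from $K$ (see
\cite{CS}, Chapter 15). \eop

\medskip

In all cases $L$ has level $N$. If $4|N$, we put $I=(N/2)D$. This is an
isotropic subgroup, and $I^\perp$ consists of the elements killed by $N/2$.
For $c|N$ let $D^{c*}$ be the coset of $cD$ formed by the $\ga$ with
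$c\q(\bt)+(\bt,\ga)=0$ whenever $c\bt=0$. The genus symbols show the
following.

If $h=1$ and $N=4$ or $8$, then $|I|=64$ or $16$. The elements of order $2$
and norm $1/2$ form a single coset $x+I=D^{(N/2)*}$. For $N=8$ the sets
$I^\perp$ and $D^{2*}$ have the same elements of norm $1/4$.

If $h=2$, write $m=2p$ with $p=1,3,5$. Then
$D=V\oplus4_{\II}^{-2}\oplus D_{(p)}$ with $V=2_{\II}^{-10}$, $2_{\II}^{+4}$,
$2_{\II}^{-2}$ and $D_{(1)}=0$. We have $|I|=4$ and
$I^\perp/I=V\oplus D_{(p)}$. The elements of order $4$ have norm $\pm1/4$.

\subsection*{Existence}

For $h=1$ we lift $1/\eta_g$ as in \cite{S04} and \cite{S09}. For $h=2$ we
use a theta series. Given a $q$-series $\phi$ and a subset $Y\subset D$, we
write $\phi\la Y\ra$ for the function whose component at $\ga\in Y$ is the
part of $\phi$ with exponents in $\Z-\q(\ga)$ and whose other components
vanish.

\begin{prp} \label{exone}
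The lattices with $h=1$ carry a reflective automorphic product of singular
weight.
\end{prp}
{\em Proof:} The character of $f=1/\eta_g$ on $\Gamma_0(N)$ is the quadratic
character of $(-1)^{l/2}\prod d^{\,b_d}$. Since $|D|=N^2\prod d^{\,b_d}$, it
is also the character by which $\Gamma_0(N)$ acts on $e^0$. So we can form
\[ \Phi(f,e^0)=\sum_{A\in\Gamma_0(N)\backslash\SL}f|A\;\rho_D(A^{-1})e^0 . \]
The cusps of $\Gamma_0(N)$ are the $1/c$ with $c|N$. The contribution of
$1/c$ is obtained from any one of its terms by keeping the exponents in
$\Z-\q(\ga)$ at $e^\ga$ and multiplying by the width $N/(c^2,N)$. It has real
coefficients, because it is invariant under
$H(\tau)\mapsto\overline{H(-\overline\tau)}$. The vector $\rho_D(A^{-1})e^0$
is supported on $D^{c*}$, where its entries have absolute value $|cD|^{-1/2}$
(\cite{S09}, Theorem 4.7). As a group $D$ is
$(\Z/N\Z)^2\times\prod(\Z/d\Z)^{b_d}$. Now (\ref{eta}) shows that the polar
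part of the contribution of $1/c$ is
\begin{equation} \label{polar}
\pm\frac{q^{-c/N}}{(c,N/c)} \qquad \text{at each $\ga\in D^{c*}$ of norm $c/N$.}
\end{equation}
The formula for $\rho_D(S)$ shows that the cusp $1$ contributes
$f(\tau/N)\la D\ra$. The cusp $1/N$ contributes $fe^0$. The constant term of
$f$ is $b_1$.

Let $N$ be squarefree, so that $D^{c*}=cD$. Choose $A=S\bmod N/c$ with
$A=1\bmod c$. Then $f|A$ is a multiple of $f(c\tau/N)$, and the contribution
of $1/c$ is $s_cf(c\tau/N)\la cD\ra$ with $s_c=\pm1$ and $s_1=s_N=1$. If $N$
is prime, $F=\Phi(f,e^0)$ is therefore reflective and $F_0$ has constant term
$2b_1=l$. If $N=6$, then $D$ has an isotropic subgroup of order $216$ which
is its own orthogonal complement. The sum of the $F_\ga$ over this subgroup
is a modular form for $\SL$ of weight $-4$, hence equal to
$E_4^2/\Delta=q^{-1}+504+\ldots$. So $2(1+8s_3+27s_2+216)=504$ and
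$s_2=s_3=1$. Again $F$ is reflective, and $F_0$ has constant term $8$.

Let $N=4$ or $8$. We use the Hauptmodul $t=\eta_4^8/\eta_1^8$ or
$t=\eta_2^2\eta_8^4/\eta_1^4\eta_4^2$ of $\Gamma_0(N)$ and put
\[ F=\Phi(f,e^0)+\Phi(ft,1_I) . \]
The contributions to the second summand are as follows.

The cusp $1/N$ gives $(1+\ldots)1_I$. Applying $S$ to the eta quotient $ft$
we find that the cusp $1$ gives
\[ \big(\tfrac14q^{-1/2}-q^{-1/4}+1+\ldots\big)\la I^\perp\ra \quad\text{or}\quad
\big(\tfrac12q^{-1/4}-q^{-1/8}+1+\ldots\big)\la I^\perp\ra . \]
For the cusp $2/N$ take $A=ST^{-N/2}S^{-1}$. Then
$\rho_D(A^{-1})1_I=1_{x+I}$. The function $(ft)|S$ is a multiple of an eta
quotient in $q^{1/N}$ with even leading exponent. Replacing $q^{1/N}$ by
$-q^{1/N}$ gives another eta quotient with leading coefficient $1$. Hence the
leading coefficient of $(ft)|A$ is positive. By (\ref{eta}) the contribution
is $(\frac14q^{-1/2}+\ldots)1_{x+I}$ or $(\frac12q^{-1/2}+\ldots)1_{x+I}$.

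For $N=8$ there remains the cusp $1/2$. There $t=-1/8$, because
$t^{-1}+8=\eta_2^{10}/\eta_1^4\eta_4^2\eta_8^4$ vanishes. So the polar part
is $-2$ times the average of (\ref{polar}) over the cosets of $I$. Computing
$\rho_D(A^{-1})1_I$ in $I^\perp/I$ we see that this average is $0$ or
$\pm\frac12q^{-1/4}$. In the second case (\ref{polar}) is constant on the
coset.

Altogether, apart from $q^{-1}e^0$, the form $F$ has the following poles. The
coefficient of $q^{-1/N}$ is $1$ at the elements of norm $1/N$ outside
$I^\perp$ and $0$ inside. The coefficient of $q^{-1/2}$ is $\frac12\pm\frac12$
on $x+I$. For $N=8$ the coefficient of $q^{-1/4}$ is $\frac12\pm\frac12$ at
the elements of norm $1/4$ in $I^\perp$. Hence $F$ is reflective. Only the
cusps $1$ and $1/N$ contribute to $F_0$, whose constant term is $2b_1+2=l$.
\eop

\begin{prp} \label{extwo}
The lattices with $h=2$ carry a reflective automorphic product of singular
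weight for which the classes with pole $q^{-1/2}$ form $66$, $3$ and $1$
cosets of $I$, respectively.
\end{prp}
{\em Proof:} Let $b=l/2=12/(p+1)$, $s=(\frac12,\ldots,\frac12)\in\Q^l$,
$Y=\Z^l\cup(s+\Z^l)$ and
\[ Q(y)=y_1^2+\ldots+y_b^2+p\,(y_{b+1}^2+\ldots+y_l^2) . \]
Let $K^*$ be the group $D_l=\{y\in\Z^l\,|\,\sum y_i\text{ even}\}$ with the
quadratic form $Q$. The embeddings $A_2\oplus\Z(3)\subset\Z^3$ and
$\Z(5)^2\subset\Z^2$ show that $K^*$ contains $K$ with index $p$. So its
discriminant form has $2$-part $D_{(2)}$, and its odd part has order $p^b$.
The map sending $y$ to the class $[y]$ of $y/2$ identifies $Y/2D_l$ with
$D_{(2)}$. The group $I$ is generated by $\mu=[2s]$ and
$\mu'=[(2,0,\ldots,0)]$. The class $[y]$ is orthogonal to $\mu$ if and only
if $y\in D_l^+=D_l\cup(s+D_l)$, and to $\mu'$ if and only if $y\in\Z^l$.

We define two orthogonal projections of $\C[D_{(2)}]$. The image of $\Pi$
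consists of the $\mu$-invariant functions supported on $\mu^\perp$. The image
of $\Pi'$ is spanned by $e^0-e^{\mu'}$ and the characteristic functions of
the two sets $\{\ga\,|\,(\ga,\mu')=1/2,\ \q(\ga)=\pm1/4\}$, each of which has
$2^l$ elements. Both images are subrepresentations. For the second note that
$e^0-e^{\mu'}$ is an eigenvector of $\Gamma_0(2)$, and that its images under
$1$, $S$ and $TS$ span this space.

The form $4_{\II}^{-2}$ is $\Z[\omega]/4$ with norm $|\ga|^2/4$, where
$\omega=e(1/3)$. The identity of $V$ together with multiplication by
$\omega^k\sqrt{-3}$ changes the sign of $\q$ on $D_{(2)}$. Choose two such
maps $\iota$ and $\iota'$ with $\iota(\mu)=\iota'(\mu')=\mu$. Then
$\Lambda=\iota\Pi+\iota'\Pi'$ intertwines $\overline\rho_{D_{(2)}}$ with
$\rho_{D_{(2)}}$, and $\Lambda e^0=e^0$. We claim that
\begin{equation} \label{theta}
\Theta=\sum_{y\in Y}q^{Q(y)/4}\Lambda e^{[y]}
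=e^0+q^{1/2}1_{U_2}+q^{3/4}1_{U_3}+O(q)
\end{equation}
for certain sets $U_2$ and $U_3$, and that the coefficient of $qe^0$ is
$-r/2$, where $r$ is the number of $y\in\Z^l$ with $Q(y)=1$.

Only vectors in $D_l^+$ contribute to $\Pi$. The minimum of $Q$ on $D_l^+$ is
$2$. If $y\ne\pm y'$ are congruent modulo $2D_l^+$, then
$2Q(y)+2Q(y')=Q(y+y')+Q(y-y')\ge16$. So each pair $\pm y$ with $Q(y)=2$ or
$3$ contributes $e^{[y]}+e^{[y]+\mu}$, and different pairs give different
classes. Nothing is contributed to $qe^0$. The non-zero vectors with
$Q(y)\le4$ which contribute to $\Pi'$ are the $2^l$ vectors
$(\pm\frac12,\ldots,\pm\frac12)$, for which $Q=3$, and the $r$ vectors in
$2\Z^l$ with $Q=4$. The former give the characteristic function of a set
which $\iota'$ maps outside $\mu^\perp$. The latter give
$\frac r2(e^{\mu'}-e^0)$. This proves the claim.

Let $\Delta_p=(\eta_1\eta_p)^l=q-rq^2+\ldots$. Then
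\[ H=\Theta/\Delta_p=q^{-1}e^0+q^{-1/2}1_{U_2}+q^{-1/4}1_{U_3}+O(1) \]
has weight $-l/2$, and $H_0$ has constant term $r/2$. For $p=1$ we have
$r=24$, and $F=H$ is the desired form.

For $p>1$ we have $r=l$ and $|D_{(p)}|=p^{b+2}$. Hence $H\otimes e^0$
transforms with $\rho_D$ under $\Gamma_0(p)$, and we put
\[ F=\sum_{A\in\Gamma_0(p)\backslash\SL}\rho_D(A^{-1})\,(H\otimes e^0)|A . \]
We evaluate the $p$ terms with $A=ST^j$. The two Fourier transforms on
$D_{(2)}$ cancel. The theta series, $\Delta_p$ and $\rho_{D_{(p)}}$ give the
factors $e(-\sigma/8)p^{-b/2}$, $i^lp^b$ and $e(-\sigma/8)p^{-b/2-1}$, where
$\sigma=l-\sign(D_{(2)})=l\bmod4$. Their product is $1/p$. So these terms add
up to the part of
\[ \frac{\Theta^*(\tau)}{\Delta_p(\tau/p)}\otimes1_{D_{(p)}} \]
with the correct exponents. Here $\Theta^*$ is the sum of
$q^{Q(\al)}\Lambda e^{\al_{(2)}}$ over the dual of $K^*$, and $\al_{(2)}$ is
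the $2$-part of the class of $\al$. This dual consists of the vectors
\[ \al=\tfrac12(y_{b+1},\ldots,y_l,y_1/p,\ldots,y_b/p), \qquad y\in Y, \]
and $Q(\al)=Q(y)/4p$. The map $y\mapsto2\al$ is an automorphism of
$Y\otimes\Z_2$ which preserves $\Z_2^l$ and $D_l\otimes\Z_2$. So the proof of
(\ref{theta}) applies to $\Theta^*(p\tau)$, possibly with the other extension
$D_l^-$ in place of $D_l^+$. The additional poles of $F$ are thus
$q^{-1/p}$, $q^{-1/2p}$ and $q^{-1/4p}$. They have coefficient $1$ and occur
at elements killed by $p$, $2p$ and $4p$. The constant term of $F_0$ is
$r/2+r/2=l$.

Finally there are $264$, $12$ and $4$ vectors with $Q(y)=2$ in $D_l^+$.
Changing the sign of a non-zero coordinate adds $\mu'$ to $[y]$. So $U_2$ is
a union of $66$, $3$ and $1$ cosets of $I$. \eop

\subsection*{Uniqueness}

Let $F$ and $F'$ be reflective modular forms which lift to products of
singular weight on one of the lattices with $m>1$. Their difference $E$ has
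reflective poles of order at most $1/2$. Since $L$ splits two hyperbolic
planes, the map $\Or(L)^+\to\Or(D)$ is onto (\cite{N}, Theorem 1.14.2). So we
may replace $F'$ by any conjugate under $\Or(D)$.

\begin{prp} \label{old}
If $N$ is squarefree, then $E=0$. Otherwise $E$ is supported on $I^\perp$ and
invariant under translation by $I$.
\end{prp}
{\em Proof:} Let $w$ be any isotropic element of order $m$ in $hD$. By
(\ref{const}) the form $E$ is orthogonal to $W_{-1,0}$. By (\ref{sectors}) it
is orthogonal to all $W_{x,y}$ with $(x,y)$ of order $m$. The sum of these
sectors is the tensor product of the corresponding spaces for the $p$-parts
$w_p$ of $w$, and the $w_p$ can be varied independently. Hence $E$ is
orthogonal to $\bigotimes_p{\cal A}_p$, where
${\cal A}_p\subset\C[D_{(p)}]$ is the span of these spaces over all $w_p$.

Let $I_p$ be generated by the multiples of order $p$ of all the $w_p$. The
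orthogonal complement of ${\cal A}_p$ consists of the $I_p$-invariant
functions supported on $I_p^\perp$. If $p\|N$, then $D_{(p)}$ has rank at
least $4$ and is generated by its isotropic elements. So $I_p=D_{(p)}$ and
${\cal A}_p=\C[D_{(p)}]$. If $4|N$, then $I_2=I$. \eop

\begin{prp} \label{unique}
The forms $F$ and $F'$ are conjugate under $\Or(D)$.
\end{prp}
{\em Proof:} We may assume $4|N$. First let $h=1$. By Proposition
\ref{lattice} we can arrange that $F$ and $F'$ have the same $K$ and $R$. A
root of $A_{1,2}$ gives an element of $x+I$ at which $E$ has no pole. By
Proposition \ref{old} the pole $q^{-1/2}$ does not occur at all. Thus
$\eta^6E$ is holomorphic at $\infty$. For $N=4$ it has negative weight and
vanishes. For $N=8$ it has weight $0$. So it is a constant vector supported
on elements of norm $1/4$ in $I^\perp$, and an eigenvector of $\rho_D(S)$.
Its support lies in $D^{2*}\subset x^\perp$, so that it is invariant under
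translation by $x$. This translation changes the norm by $1/2$. Hence $E=0$.

Now let $h=2$. We take for $F'$ the form of Proposition \ref{extwo} and
regard $E$ as a modular form for $V\oplus D_{(p)}$. Its poles are $q^{-1/2}$
and $q^{-1/2p}$. Indeed a pole $q^{-1/p}$ occurs only at elements of odd
order, which is incompatible with the invariance under $I$. The classes at
which $F$ and $F'$ have the pole $q^{-1/2}$ are the preimages of sets $U$ and
$U'$ of vectors of norm $1/2$ in $V$. If $U=U'$, then $\eta^lE$ has weight
$0$ and vanishes at $\infty$, because $l/24=1/(p+1)>1/2p$ for $p>1$. So
$E=0$. It therefore suffices to show that $U$ and $U'$ are conjugate under
$\Or(V)$.

Put $\epsilon=1_U-1_{U'}$. Choose an isotropic $w_p\in D_{(p)}$ of order $p$
and define $H_v=\sum_{j\bmod p}e(j/p)E_{v+jw_p}$ for $v\in V$. By
(\ref{sectors}) the pole order of $H_v|A$ is at most $1/2$ if $p|c$, and at
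most $1/2p$ otherwise. These are the orders of $(\eta_1\eta_p)^{l/2}$. Hence
$H=\epsilon/(\eta_1\eta_p)^{l/2}$. Applying a matrix congruent to $S$ modulo
$2$ and to $1$ modulo $p$ we see that $\epsilon$ is an eigenvector of the
Fourier transform on $V$. In particular its Fourier transform vanishes at all
isotropic vectors. At $0$ this says that $|U|=|U'|$.

For $p=5$ we have $|U|=1$, and $\Or(V)$ is transitive on the three non-zero
vectors.

For $p=3$ we have $V=2_{\II}^{-2}\oplus2_{\II}^{-2}$. The vectors of norm
$1/2$ form the sets $T_1$ and $T_2$ of non-zero vectors in the two summands.
Evaluating the Fourier transform at $v_1+v_2$ gives
$\epsilon(v_1)+\epsilon(v_2)=0$ for all $v_i\in T_i$. So either $U=U'$ or
$\{U,U'\}=\{T_1,T_2\}$, and we can exchange the summands.

For $p=1$ choose orthogonal roots $\al_1,\ldots,\al_{12}$ in $R=A_{1,4}^{12}$.
Since $K=D_{12}(2)$, the map $J\mapsto\sum_{j\in J}\al_j$ identifies the even
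subsets of $\{1,\ldots,12\}$ modulo complements with $V$. The vectors of norm
$1/2$ are represented by the pairs and the hexads. No pair is in $U$, because
$\al_i+\al_j\notin R$. So $U$ consists of $2\cdot66=132$ hexads. Suppose two
of them meet in $5$ points. Then the reflection in a root belonging to one
maps the other to their sum, which is a pair. This is impossible, as the
reflections preserve $U$. Since $132\cdot6=\binom{12}5$, the hexads form a
Steiner system $S(5,6,12)$. The same applies to $U'$, and this system is
unique up to permutation of the points \cite{W}. \eop

\subsection*{Classification}

We put the three parts together. Recall from \cite{DSW} that a lattice of
level $N$ is {\em regular} if $(N/p)D$ contains a non-zero isotropic element
for each prime $p|N$.

\begin{thm} \label{main}
Let $L$ be an even lattice of signature $(n,2)$, $n>2$ and even, which splits
$\II_{1,1}\oplus\II_{1,1}$. Then $L$ carries a reflective automorphic product
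$\psi_F$ of singular weight if and only if it is one of the $11$ lattices in
the table of the introduction. These lattices are regular. The product
$\psi_F$ is unique up to $\Or(L)^+$. Its zeros are simple and lie on
reflection hyperplanes of $L$. The function $G$ defined by its Weyl vector is
$1/\eta_g$ for a unique conjugacy class of elements $g\in\text{Co}_0$.
\end{thm}
{\em Proof:} The case $m=1$ was settled in Section \ref{weyl}. For $m>1$ the
list is given by Propositions \ref{list} and \ref{lattice}, existence by
Propositions \ref{exone} and \ref{extwo}, and uniqueness by Proposition
\ref{unique}. Regularity is visible from the genus symbols. The statement on
the zeros follows from (P1) and (P2). By Proposition \ref{list} the function
$1/G$ is the eta product of the cycle shape in the table. Each of these
shapes belongs to exactly one class in $\text{Co}_0$ (cf.\ \cite{H17}, Table
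4). These are the classes assigned to the lattices in \cite{DSW}. \eop

\begin{thebibliography}{SWW26}
\setlength{\itemsep}{0pt}

\bibitem[B85]{B85} R.\ E.\ Borcherds, {\em The Leech lattice}, Proc.\ Roy.\
Soc.\ London Ser.\ A {\bf 398} (1985), 365--376.

\bibitem[B90]{B90} R.\ E.\ Borcherds, {\em The monster Lie algebra}, Adv.\
Math.\ {\bf 83} (1990), 30--47.

\bibitem[B98]{B98} R.\ E.\ Borcherds, {\em Automorphic forms with
singularities on Grassmannians}, Invent.\ Math.\ {\bf 132} (1998), 491--562.

\bibitem[CS]{CS} J.\ H.\ Conway, N.\ J.\ A.\ Sloane, {\em Sphere packings,
lattices and groups}, 3rd ed., Springer, 1999.

\bibitem[D]{D} M.\ Dittmann, {\em Reflective automorphic forms on lattices of
squarefree level}, Trans.\ Amer.\ Math.\ Soc.\ {\bf 372} (2019), 1333--1362.

\bibitem[DSW]{DSW} T.\ Driscoll-Spittler, N.\ R.\ Scheithauer, J.\ Wilhelm,
{\em Reflective modular varieties and their cusps}, arXiv:2312.02768.

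\bibitem[G18]{G18} V.\ A.\ Gritsenko, {\em Reflective modular forms and
applications}, Russian Math.\ Surveys {\bf 73} (2018), 797--864.

\bibitem[H17]{H17} G.\ H\"ohn, {\em On the genus of the Moonshine module},
arXiv:1708.05990.

\bibitem[N]{N} V.\ V.\ Nikulin, {\em Integral symmetric bilinear forms and
some of their applications}, Math.\ USSR Izv.\ {\bf 14} (1980), 103--167.

\bibitem[S04]{S04} N.\ R.\ Scheithauer, {\em Generalized Kac-Moody algebras,
automorphic forms and Conway's group I}, Adv.\ Math.\ {\bf 183} (2004),
240--270.

\bibitem[S09]{S09} N.\ R.\ Scheithauer, {\em The Weil representation of
$\SL$ and some applications}, Int.\ Math.\ Res.\ Not.\ (2009), 1488--1545.

\bibitem[S15]{S15} N.\ R.\ Scheithauer, {\em Some constructions of modular
forms for the Weil representation of $\SL$}, Nagoya Math.\ J.\ {\bf 220}
(2015), 1--43.

\bibitem[S17]{S17} N.\ R.\ Scheithauer, {\em Automorphic products of singular
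weight}, Compos.\ Math.\ {\bf 153} (2017), 1855--1892.

\bibitem[Sch]{ANS} A.\ N.\ Schellekens, {\em Meromorphic $c=24$ conformal
field theories}, Comm.\ Math.\ Phys.\ {\bf 153} (1993), 159--185.

\bibitem[SWW23]{SWW23} K.\ Sun, H.\ Wang, B.\ Williams, {\em Hyperbolization
of affine Lie algebras}, arXiv:2312.03234.

\bibitem[SWW26]{SWW26} K.\ Sun, H.\ Wang, B.\ Williams, {\em Singular
automorphic products and BKM algebras}, arXiv:2609.15658.

\bibitem[WW22]{WW22} H.\ Wang, B.\ Williams, {\em The fake monster algebra
and singular Borcherds products}, arXiv:2207.14518.

\bibitem[WW23]{WW23} H.\ Wang, B.\ Williams, {\em On the non-existence of
singular Borcherds products}, arXiv:2301.13367.

\bibitem[W]{W} E.\ Witt, {\em \"Uber Steinersche Systeme}, Abh.\ Math.\ Sem.\
Univ.\ Hamburg {\bf 12} (1938), 265--275.

\end{thebibliography}

\end{document}
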